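# Rota's formula at the objective level, without finiteness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlier extended Rota's Galois connection formula to Möbius decomposition spaces, as an identity of rational numbers, and left open whether it comes from an equivalence of ∞-groupoids. We construct such an equivalence explicitly and remove all finiteness hypotheses. It follows from a degreewise decomposition of each side into a common part, a cancelling part and a defect. The defect vanishes exactly when the configuration is idempotent, which is automatic under Carlier's hypotheses. For ∞-adjunctions we show that idempotence is the optimal hereditary hypothesis. We also lift the formula to an equivalence of pointed homotopy types.

## 1. Introduction

### 1.1. Previous results

For a Galois connection $F\dashv G$ between finite posets, Rota [Ro] proved that
$$\sum_{Fx'=y}\mu_X(x,x')=\sum_{Gy'=x}\mu_Y(y',y).$$
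Aguiar and Ferrer Santos [AF] gave a proof using bimodules. Carlier [Ca, Theorem 4.5.2] extended the formula to every *Möbius bicomodule configuration* between decomposition spaces $X$ and $Y$:
$$|\mu^X|\star_l|\delta^R|=|\delta^L|\star_r|\mu^Y|. \tag{1}$$
This is an identity of homotopy cardinalities. It requires $X$, $Y$ and both comodules to be locally finite and of locally finite length.

Möbius inversion itself holds at the *objective* level, that is, as an equivalence of ∞-groupoids [GKT2, Theorem 3.8]. So does Crapo's complementation formula [GKT3]. For (1), Carlier reports that "the even-odd splitting at the objective level could not be found". Later work on bicomodule configurations treats their coherence [Gö] and their relation to simplicial maps [KM]. To my knowledge, (1) has remained the best result in this generality.

More is known for posets. There is Crapo's closure theorem [Cr], there are topological versions [Ba, Wa, Ko], and there are homological versions with coefficients [PS, EP]. Leinster [Le, Proposition 4.4] proved a numerical version for a different, coarse, Möbius function of finite categories.

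### 1.2. New results

Full definitions are in §2. Let $B$ be a bicomodule configuration between complete decomposition spaces $X$ and $Y$. The points of $B_{0,0}$ are called mixed edges.

Suppose $B$ has a *right basis* $R$ and a *left basis* $L$. This means that every mixed edge $m$ factors uniquely as an edge $\rho(m)\in R$ followed by an edge of $Y$, and uniquely as an edge of $X$ followed by an edge $\lambda(m)\in L$. Carlier's two pointings give such bases, but bases are more general (§7).

Put
$$P_n=\Phi_n^X\star_l\delta^R,\qquad Q_n=\delta^L\star_r\Phi^Y_n.$$
These are spaces over $B_{0,0}$, with fibres $P_n(m)$ and $Q_n(m)$. The *objective Rota formula* is the statement
$$P_{\rm even}+Q_{\rm odd}\;\simeq\;P_{\rm odd}+Q_{\rm even}\qquad\text{over }B_{0,0}. \tag{2}$$
Call the configuration *idempotent* if $\lambda(R)\subseteq R$ and $\rho(L)\subseteq L$.

**Theorem A.**

1. With no further hypothesis, there are explicit equivalences over $B_{0,0}$
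$$P_n\simeq Z_n+U_n+U_{n-1}+D_n,\qquad Q_n\simeq Z_n+U'_n+U'_{n-1}+D'_n \tag{3}$$
for all $n\ge0$. The summands are defined in §4, and $U_{-1}=U'_{-1}=\emptyset$.
2. The defects $D_n,D'_n$ are all empty if and only if the configuration is idempotent. In that case (2) holds.
3. The configuration is idempotent whenever $X$ and $Y$ are split, that is, have indecomposable units. In particular, (2) holds for every Möbius bicomodule configuration, and its cardinality is (1).

This solves Carlier's problem and removes his finiteness hypotheses. It also identifies the common value of the two sides of (1) as $\sum_n(-1)^n|Z_n|$.

Some hypothesis is needed for (2), and the next theorem determines the best one that is inherited along conservative morphisms.

**Theorem B.** For an adjunction $F\dashv G$ of ∞-categories, with counit $\varepsilon$, the following are equivalent.

* (a) The transformation $\varepsilon F$ is invertible.
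* (b) The associated configuration is idempotent.
* (c) Formula (2) holds for every adjunction that admits a conservative morphism to $F\dashv G$.

In particular, (2) holds for every reflective localisation of ∞-categories.

In §6 we build a pointed space $\mathbf P(m)$ from the left comodule and $R$, whose $n$-cells are parametrised by $P_n(m)$. Dually we build $\mathbf Q(m)$ from the right comodule and $L$. When the cells form finite sets, the reduced Euler characteristics of these two spaces are the two sides of (1).

**Theorem C.** If $X$ and $Y$ are split, there are equivalences of pointed spaces
$$\mathbf P(m)\simeq\mathbf Z(m)\simeq\mathbf Q(m),$$
natural in $m\in B_{0,0}$, where the $n$-cells of $\mathbf Z(m)$ are parametrised by $Z_n(m)$.

**Origin of the methods.** The equivalence (3) was found by following the involution principle of Garsia and Milne [GM] through Carlier's proof. That principle relies on finiteness, and our proof does not invoke it. For posets, the cancellation in (3) is the familiar matching of chains given by a closure operator (compare [Ko]). Lemma 4 is related to the abacus maps of Carlier and of [KM]. Theorem B uses the free adjunction of Schanuel and Street [SS]. Theorem C adapts the bisimplicial argument behind Quillen's Theorem A [Qu].

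## 2. Setting

A *space* is an ∞-groupoid. Pullbacks, fibres and colimits are taken in the homotopy sense, and $+$ denotes disjoint sum. A *subspace* is a union of connected components.

An equivalence restricts to an equivalence from the preimage of a subspace onto that subspace. All the equivalences in Theorem A are assembled from such restrictions of face maps. Thus we only have to check which components correspond, and no coherence questions arise.

### Decomposition spaces

A map in the simplex category $\Delta$ is *active* if it preserves endpoints, and *inert* if it preserves distances. A *decomposition space*, or 2-Segal space, is a simplicial space that takes active–inert pushouts to pullbacks [GKT1, DK]. Every Segal space is one. A simplicial map is *culf* if its naturality squares for active maps are pullbacks.

A decomposition space $X$ is *complete* if $s_0\colon X_0\to X_1$ is a monomorphism. Edges in its image are *degenerate*. The map $s_{k-1}\colon X_{n-1}\to X_n$ is the pullback of $s_0$ along the $k$th principal edge. It therefore identifies $X_{n-1}$ with the subspace where that edge is degenerate. Let $\vec X_n\subseteq X_n$ be the subspace where no principal edge is degenerate. The functional $\Phi^X_n$ is given by the long-edge map $\vec X_n\to X_1$.

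A complete decomposition space is *split* if every 2-simplex with degenerate long edge has both short edges degenerate. Every complete decomposition space of locally finite length is split [GKT2, §§5–6]. In particular, Möbius decomposition spaces are split.

### Bicomodule configurations

An augmented bisimplicial space $B$ consists of spaces $B_{i,j}$ for $i,j\ge-1$, not both $-1$. We draw a point of $B_{i,j}$ as
$$x_0\to\dots\to x_i\rightsquigarrow y_0\to\dots\to y_j .$$
The picture only names the vertices: a simplex need not be determined by its edges. The face map $e_k$ deletes $x_k$, and $d_k$ deletes $y_k$.

A *bicomodule configuration* [Ca, §2.4] satisfies the following axioms.

* **(B1)** The rows $B_{i,\bullet}$ and columns $B_{\bullet,j}$ are Segal for $i,j\ge0$.
* **(B2)** For $i,j\ge1$, the square obtained from $B_{i,j}$ by deleting $x_0$ and $y_0$ is a pullback. So is the square obtained by deleting $x_i$ and $y_j$.
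* **(B3)** $X=B_{\bullet,-1}$ and $Y=B_{-1,\bullet}$ are decomposition spaces, and the augmentations $u\colon B_{\bullet,0}\to X$ and $v\colon B_{0,\bullet}\to Y$ are culf.

We always assume that $X$ and $Y$ are complete. Reversing the order of all vertices preserves the axioms and exchanges the two sides. This is what "dually" means below.

Let $i,j\geq 0$. The *middle edge* of a simplex in $B_{i,j}$ is $x_i\rightsquigarrow y_0$. Its *long edge* is $x_0\rightsquigarrow y_j$, and we regard $B_{i,j}$ as a space over $B_{0,0}$ by the long edge. Its *side edges* are the edges $x_{k-1}\to x_k$ and $y_{k-1}\to y_k$. By (B3), each degeneracy map of $B_{\bullet,0}$ or $B_{0,\bullet}$ is the inclusion of the subspace where the corresponding side edge is degenerate.

Let $W_{i,j}\subseteq B_{i,j}$ be the subspace where no side edge is degenerate. For subspaces $V\subseteq B_{i,j}$ and $I\subseteq B_{0,0}$, let $V[I]$ be the part of $V$ with middle edge in $I$, and let $V[\neg I]$ be its complement in $V$.

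### Bases

A *right basis* is a subspace $R\subseteq B_{0,0}$ such that $d_0\colon B_{0,1}[R]\to B_{0,0}$ is an equivalence. Taking the inverse and then the middle edge defines $\rho\colon B_{0,0}\to R$.

Dually, a *left basis* is a subspace $L$ such that $e_1\colon B_{1,0}[L]\to B_{0,0}$ is an equivalence. It defines $\lambda\colon B_{0,0}\to L$. The functionals $\delta^R$ and $\delta^L$ are given by the inclusions of $R$ and $L$.

By definition [Ca, §4.3], $\Phi_n^X\star_l\delta^R$ is the pullback of $\vec X_n\times R$ along $(u,e_0)\colon B_{1,0}\to X_1\times B_{0,0}$. Since $u$ is culf, $B_{n,0}\simeq X_n\times_{X_1}B_{1,0}$. This and its dual give
$$P_n=W_{n,0}[R],\qquad Q_n=W_{0,n}[L].$$

A *complete right pointing* in Carlier's sense [Ca, §4.4] extends the augmented row $B_{0,\bullet}$ by extra degeneracies $s_{-1}\colon B_{0,n-1}\to B_{0,n}$, for $n\ge0$, which are monomorphisms. With $d_0=u$ in degree zero, they satisfy
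$$d_0s_{-1}\simeq\mathrm{id},\qquad d_{k+1}s_{-1}\simeq s_{-1}d_k,\qquad s_{-1}s_{-1}\simeq s_0s_{-1}.$$
His $\delta^R$ is given by $s_{-1}\colon X_0\to B_{0,0}$. A Möbius bicomodule configuration has complete pointings on both sides.

**Lemma 1.** For a complete right pointing, the image $R$ of $s_{-1}\colon X_0\to B_{0,0}$ is a right basis. Dually, a complete left pointing gives a left basis.

*Proof.* The monomorphism $s_{-1}\colon B_{0,0}\to B_{0,1}$ lands in $B_{0,1}[R]$, because $d_1s_{-1}\simeq s_{-1}u$.

Conversely, let $\sigma\in B_{0,1}$ satisfy $d_1\sigma\simeq s_{-1}x$, and put $\tau=s_{-1}\sigma$. Then $d_2\tau\simeq s_{-1}s_{-1}x\simeq s_0s_{-1}x$. Since the row is Segal, $\tau$ lies in the image of $s_0$. Hence
$$\sigma\simeq d_0\tau\simeq d_1\tau\simeq s_{-1}d_0\sigma.$$
So $s_{-1}\colon B_{0,0}\to B_{0,1}[R]$ is an equivalence, with inverse $d_0$. ∎

From now on $R$ and $L$ are arbitrary bases.

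## 3. Deleting vertices, and idempotence

**Lemma 2.** Let $i,j\ge0$.

(a) The map $d_0\colon B_{i,j+1}[R]\to B_{i,j}$ is an equivalence over $B_{0,0}$. For $\sigma$ in its domain, the edge $y_0\to y_1$ is degenerate if and only if the middle edge of $d_0\sigma$ lies in $R$. The dual statement holds for $e_{i+1}\colon B_{i+1,j}[L]\to B_{i,j}$.

(b) These maps restrict to equivalences
$$d_0\colon W_{i,j+1}[R]\xrightarrow{\ \sim\ }W_{i,j}[\neg R],\qquad e_{i+1}\colon W_{i+1,j}[L]\xrightarrow{\ \sim\ }W_{i,j}[\neg L].$$

(c) We have $\rho(m)\simeq m$ for $m\in R$. In any simplex, $\rho(x_k\rightsquigarrow y_l)$ is independent of $l$ up to equivalence. The dual statements hold for $\lambda$.

*Proof.* (a) Consider the square
$$\begin{array}{ccc}B_{i,j+1}&\longrightarrow&B_{0,1}\\ {\scriptstyle d_0}\downarrow&&\downarrow{\scriptstyle d_0}\\ B_{i,j}&\longrightarrow&B_{0,0}.\end{array}$$
The upper map keeps $x_i,y_0,y_1$, and the lower map takes the middle edge. The square is a composite of $i$ squares deleting the first vertex and $j$ squares deleting the last vertex. These are pullbacks by (B2) and (B1) respectively. So the map in (a) is a pullback of the equivalence $B_{0,1}[R]\to B_{0,0}$. It preserves the long edge.

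By the same square, it suffices to prove the second assertion for $i=j=0$. If $y_0\to y_1$ is degenerate, then $\sigma\simeq s_0m$ for some $m$, so $d_0\sigma\simeq d_1\sigma\in R$. Conversely, suppose $m=d_0\sigma\in R$. Then $\sigma$ and $s_0m$ both lie in $B_{0,1}[R]$ and have the same image under $d_0$. Hence $\sigma\simeq s_0m$. This also shows that $\rho(m)\simeq m$.

(b) The side edges of $\sigma$ are those of $d_0\sigma$ together with $y_0\to y_1$. So (b) follows from (a).

(c) By (a), a face $x_k\rightsquigarrow y_l\to y_{l'}$ extends to a simplex $x_k\rightsquigarrow y\to y_l\to y_{l'}$ with middle edge in $R$. The faces $(x_k,y,y_l)$ and $(x_k,y,y_{l'})$ show that this middle edge is both $\rho(x_k\rightsquigarrow y_l)$ and $\rho(x_k\rightsquigarrow y_{l'})$. ∎

Let $x$ be an $X$-vertex of a simplex in $B_{i,j}$, where $i,j\ge0$. By (c), the edge $\rho_x=\rho(x\rightsquigarrow y)$ does not depend on the $Y$-vertex $y$. We call $x$

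* *closed* if $\rho_x\in L$;
* *tame* if $\rho_x\notin L$ and $\lambda(\rho_x)\in R$;
* *wild* if $\lambda(\rho_x)\notin R$.

Exactly one case holds, since $\rho_x\in L$ implies $\lambda(\rho_x)\simeq\rho_x\in R$. The types of $Y$-vertices are defined dually, using $\lambda_y=\lambda(x\rightsquigarrow y)$. Thus $y$ is closed if $\lambda_y\in R$.

Deleting other vertices does not change the type of a vertex, as long as a vertex remains on each side. The configuration is idempotent exactly when no wild vertices occur.

If $x\rightsquigarrow y$ lies in $R$, then this edge is $\rho_x$, and $\lambda_y\simeq\lambda(\rho_x)$. This and its dual give two rules.

* **(R)** Suppose $x\rightsquigarrow y$ lies in $R$. Then $x$ is closed if and only if the edge lies in $L$. Also, $y$ is closed if and only if $x$ is not wild.
* **(L)** Suppose $x\rightsquigarrow y$ lies in $L$. Then $y$ is closed if and only if the edge lies in $R$. Also, $x$ is closed if and only if $y$ is not wild.

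**Lemma 3.** Suppose $Y$ is split.

(a) If a simplex $x\rightsquigarrow y_0\to y_1$ has long edge in $R$, then $y_0\to y_1$ is degenerate.

(b) $\lambda(R)\subseteq R$.

Dually, if $X$ is split then $\rho(L)\subseteq L$.

*Proof.* (a) Extend the simplex to $x\rightsquigarrow y\to y_0\to y_1$ with middle edge in $R$. Lemma 2(a), applied to the face $(x,y,y_1)$, shows that $y\to y_1$ is degenerate. Since $Y$ is split, so is $y_0\to y_1$.

(b) Let $m=(x\rightsquigarrow y)$ lie in $R$. Extend it to $x\to x'\rightsquigarrow y$ with middle edge $\lambda(m)$. By Lemma 2(a), extend this further to $x\to x'\rightsquigarrow y'\to y$ with middle edge in $R$. Part (a), applied to the face $(x,y',y)$, shows that $y'\to y$ is degenerate. By Lemma 2(a), the edge $\lambda(m)=(x'\rightsquigarrow y)$ then lies in $R$. ∎

## 4. Proof of Theorem A

Define the following spaces over $B_{0,0}$.

* $Z_n\subseteq P_n$ consists of the simplices all of whose $X$-vertices are closed.
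* $D_n\subseteq P_n$ consists of the simplices that have a non-closed $X$-vertex, the last of which is wild.
* $N_{k,j}\subseteq W_{k,j}$ consists of the simplices with $x_k$ tame and all $Y$-vertices closed.
* $U_n=\sum_{k+j=n}N_{k,j}[R]$, the sum being over $k,j\ge0$.

Define $Z'_n,D'_n\subseteq Q_n$ and $U'_n$ dually.

For $0\le k\le i$, let $C^k_{i,j}\subseteq W_{i,j}$ be the subspace where $x_k,\dots,x_i$ and all $Y$-vertices are closed. Both ends of the middle edge are then closed, so (R) and (L) give $C^k_{i,j}[R]=C^k_{i,j}[L]$.

**Lemma 4 (sliding).** For $0\le k\le i$ and $j\ge0$, the face maps restrict to equivalences
$$C^k_{i+1,j}[R]\xrightarrow{\ e_{i+1}\ }C^k_{i,j}[\neg R]\xleftarrow{\ d_0\ }C^k_{i,j+1}[R]$$
over $B_{0,0}$. They preserve the types of $x_0,\dots,x_i$.

*Proof.* Use Lemma 2(b). The preimage of $C^k_{i,j}[\neg R]$ in $W_{i,j+1}[R]$ consists of the simplices with $x_k,\dots,x_i$ and $y_1,\dots,y_{j+1}$ closed. By (R), $y_0$ is then closed too. So this preimage is $C^k_{i,j+1}[R]$.

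Likewise, the preimage of $C^k_{i,j}[\neg L]$ in $W_{i+1,j}[L]$ consists of the simplices with $x_k,\dots,x_i$ and all $Y$-vertices closed. By (L), $x_{i+1}$ is then closed too. So this preimage is $C^k_{i+1,j}[L]$. Finally, neither map deletes any of $x_0,\dots,x_i$. ∎

**Proof of part 1.** By (R) and (L), we have $Z_n=C^0_{n,0}[R]$ and $Z'_n=C^0_{0,n}[L]$. Sliding $n$ times gives $Z_n\simeq Z'_n$. By duality, it remains to prove the formula for $P_n$.

Let $P^k_n\subseteq P_n$ be the subspace where $x_k$ is tame and $x_{k+1},\dots,x_n$ are closed. Sorting simplices by their last non-closed $X$-vertex gives
$$P_n=Z_n+D_n+\sum_{k=0}^nP^k_n .$$
In each $P_n^k$ the vertex $x_n$ is not wild, so $y_0$ is closed by (R). In particular, $P^n_n=N_{n,0}[R]$.

Now let $k<n$ and put $j=n-k-1$. We identify $P_n^k$ in three steps.

*Slide.* The space $P^k_n$ is the part of $C^{k+1}_{n,0}[R]$ where $x_k$ is tame. Sliding $j$ times identifies it with the part of $C^{k+1}_{k+1,j}[L]$ where $x_k$ is tame. There, by (L), closedness of $x_{k+1}$ follows from closedness of $y_0$. Hence
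$$P^k_n\simeq\{\sigma\in W_{k+1,j}[L]:\ x_k\text{ is tame and all }Y\text{-vertices are closed}\}.$$

*Delete $x_{k+1}$.* By Lemma 2(b), the last space is equivalent to $N_{k,j}[\neg L]$. Moreover $N_{k,j}[L]$ is empty: in such a simplex $y_0$ is closed, so (L) would make $x_k$ closed rather than tame. Thus
$$P^k_n\simeq N_{k,j}=N_{k,j}[R]+N_{k,j}[\neg R].$$

*Insert a $Y$-vertex.* The preimage of $N_{k,j}[\neg R]$ under $d_0\colon W_{k,j+1}[R]\simeq W_{k,j}[\neg R]$ consists of the simplices with $x_k$ tame and $y_1,\dots,y_{j+1}$ closed. Since $x_k$ is not wild, $y_0$ is closed by (R). So this preimage is $N_{k,j+1}[R]$, and
$$P^k_n\simeq N_{k,n-1-k}[R]+N_{k,n-k}[R].$$

Summing over $k<n$ and adding $P^n_n=N_{n,0}[R]$ gives $\sum_kP^k_n\simeq U_{n-1}+U_n$. Every map used preserves the long edge. This proves (3).

**Proof of part 2.** If the configuration is idempotent, there are no wild vertices, so the defects are empty. The converse holds because
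$$D_0=\{m\in R:\lambda(m)\notin R\},\qquad D'_0=\{m\in L:\rho(m)\notin L\}.$$

Suppose the defects are empty. Put $U=\sum_nU_n$ and $U'=\sum_nU'_n$. Summing (3) gives
$$P_{\rm even}\simeq Z_{\rm even}+U,\quad P_{\rm odd}\simeq Z_{\rm odd}+U,\quad Q_{\rm even}\simeq Z_{\rm even}+U',\quad Q_{\rm odd}\simeq Z_{\rm odd}+U'.$$
So both sides of (2) are equivalent to $\sum_nZ_n+U+U'$.

**Proof of part 3.** The first assertion is Lemma 3. A Möbius bicomodule configuration has bases by Lemma 1, and its $X$ and $Y$ are split. Hence it satisfies (2).

Carlier's hypotheses make the fibres of $e_1\colon B_{1,0}\to B_{0,0}$ and of $\sum_n\vec X_n\to X_1$ finite. Therefore $\sum_nP_n(m)$ is a finite ∞-groupoid, and dually so is $\sum_nQ_n(m)$. The two sides of (1) at $m$ are $\sum_n(-1)^n|P_n(m)|$ and $\sum_n(-1)^n|Q_n(m)|$. So the cardinality of (2) is (1). ∎

Even numerically, (3) says more than (1).

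**Corollary 5.** Suppose the configuration is idempotent, and let $m$ be a mixed edge for which $\sum_nP_n(m)$ and $\sum_nQ_n(m)$ are finite. Put $z(t)=\sum_n|Z_n(m)|t^n$. Then
$$\sum_n|P_n(m)|t^n=z(t)+(1+t)f(t),\qquad \sum_n|Q_n(m)|t^n=z(t)+(1+t)g(t),$$
where $f$ and $g$ are polynomials with nonnegative coefficients.

*Proof.* Take cardinalities of the fibres in (3). ∎

Formula (1) is the value at $t=-1$. For example, let $X$ be the lattice of subsets of three collinear points, let $Y$ be the lattice of flats, and let $m$ run from bottom to top. The first identity then reads
$$4t+12t^2+6t^3=(t+3t^2)+(1+t)(3t+6t^2).$$

## 5. Proof of Theorem B

An adjunction $F\colon X\rightleftarrows Y\colon G$ of ∞-categories is a functor $M\to\Delta^1$, with fibres $X$ and $Y$, that is both a cartesian and a cocartesian fibration [Lu, §5.2.2]. Its configuration is $B_{i,j}=\mathrm{Map}_{/\Delta^1}(\Delta^{i+1+j},M)$ [Ca, Proposition 3.1.1]. The degenerate edges are the invertible arrows.

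The cocartesian arrows $x\rightsquigarrow Fx$ form a right basis $R$. Indeed, the space of such arrows with a given source is contractible, and so is the space of factorisations of a mixed arrow through one of them. Dually, the cartesian arrows $Gy\rightsquigarrow y$ form a left basis $L$.

A *conservative morphism of adjunctions* is a functor $M'\to M$ over $\Delta^1$ that preserves cartesian and cocartesian arrows and reflects equivalences.

Write $\eta$ for the unit. We use the following standard observation:
$$\text{if }\eta_{GFx}\text{ is invertible, then so is }\varepsilon_{Fx}. \tag{4}$$
Indeed, $\varepsilon_{FGFx}$ is then invertible by a triangle identity. Since $Fx$ is a retract of $FGFx$, naturality makes $\varepsilon_{Fx}$ a retract of $\varepsilon_{FGFx}$.

**(a) ⇔ (b).** We have $\lambda(x\rightsquigarrow Fx)=(GFx\rightsquigarrow Fx)$. This arrow is cocartesian exactly when $\varepsilon_{Fx}$ is invertible. So $\lambda(R)\subseteq R$ says that $\varepsilon F$ is invertible. Dually, $\rho(L)\subseteq L$ says that $\eta G$ is invertible. These two conditions are equivalent by (4) and its dual.

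**(a) ⇒ (c).** A conservative morphism carries each arrow $\varepsilon'_{F'x'}$ to an arrow equivalent to some $\varepsilon_{Fx}$. Its source therefore satisfies (a), hence (b), and Theorem A applies.

**(c) ⇒ (a).** Suppose $\varepsilon_{Fx}$ is not invertible. We construct a conservative morphism $M'\to M$ such that (2) fails for $M'$.

*Step 1: a universal counterexample.* Let $X^\circ$ be the category of finite ordinals $0,1,2,\dots$ and monotone maps, where $0$ is empty. Let $Y^\circ$ be the Kleisli category of the monad $1+(-)$. It is the category of nonempty finite ordinals and monotone maps preserving the bottom element. Let $M^\circ\to\Delta^1$ encode the Kleisli adjunction, in which $F^\circ n=1+n$ and $G^\circ$ is the inclusion.

Consider the cocartesian arrow $m^\circ=(0\rightsquigarrow F^\circ0)$. No cartesian mixed arrow has source $0$, so every $Q_n(m^\circ)$ is empty. A simplex in $P_n(m^\circ)$ has $F^\circ x_n\cong F^\circ0$, so $x_n=0$. The only arrow into $0$ is the identity, so $n=0$. Hence (2) at $m^\circ$ would say that a point is equivalent to the empty space.

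*Step 2: mapping it to the homotopy category.* Let $T=GF$, regarded as a monad on the homotopy category $hX$. By the universal property of $X^\circ$ [ML, §VII.5], there is a functor $H\colon X^\circ\to hX$ with $Hn=T^nx$ that intertwines the two monads. It sends $0\to1$ to $\eta_x$, and $2\to1$ to $G\varepsilon_{Fx}$.

Define $H'\colon Y^\circ\to hY$ by $H'(F^\circ n)=FHn$, sending a Kleisli arrow $\alpha\colon n\to1+n'$ to the transpose of $H\alpha$. Then $H'F^\circ=FH$ and $GH'=HG^\circ$, and units are preserved. We obtain a functor $M^\circ\to hM$ over $\Delta^1$ that preserves cartesian and cocartesian arrows.

*Step 3: this functor is conservative.* The arrow $G\varepsilon_{Fx}$ is not invertible. Otherwise its section $\eta_{GFx}$ would be invertible, contradicting (4).

Let $\alpha\colon n\to n'$ be such that $H\alpha$ is invertible. We show that $\alpha$ is an identity.

* Suppose $\alpha(p)=\alpha(p+1)$ for some $p$. The inclusions $\{p,p+1\}\subseteq n$ and $\{\alpha(p)\}\subseteq n'$ have monotone retractions. These exhibit $2\to1$ as a retract of $\alpha$. Then $G\varepsilon_{Fx}$ is invertible, a contradiction. So $\alpha$ is injective.
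* If $n\ge1$, then $\alpha$ has a monotone retraction $\beta$, and $H\beta$ is invertible. By the first point $\beta$ is injective. Hence $n=n'$ and $\alpha$ is the identity.
* If $n=0<n'$, choose $\iota\colon1\to n'$. Then $H\alpha=H\iota\circ\eta_x$, so the split monomorphism $H\iota$ is also a split epimorphism. Hence $H\iota$ and $\eta_x$ are invertible. A triangle identity then makes $\varepsilon_{Fx}$ invertible, a contradiction.

So $H$ is conservative. Since $GH'=HG^\circ$ and $G^\circ$ is conservative, $H'$ is conservative too. Mixed arrows are never invertible, so $M^\circ\to hM$ is conservative.

*Step 4: lifting to $M$.* Put $M'=M\times_{hM}M^\circ$. Its mapping spaces are the corresponding pullbacks of mapping spaces, so $hM'\simeq M^\circ$. Both projections from $M'$ are therefore conservative.

Let $c$ be an arrow of $M'$ over a cocartesian mixed arrow of $M^\circ$. Its image in $hM$ is cocartesian. So its image in $M$ differs from a cocartesian arrow by an equivalence, and is itself cocartesian. The pullback formula for mapping spaces now shows that $c$ is cocartesian. The same argument applies to cartesian arrows. Thus $M'$ is an adjunction, and both projections are conservative morphisms of adjunctions.

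Choose $m'$ over $m^\circ$. It is cocartesian, so $P_0(m')$ is a point. The projection to $M^\circ$ induces maps $P_n(m')\to P_n(m^\circ)$ and $Q_n(m')\to Q_n(m^\circ)$. By Step 1, $P_n(m')$ is empty for $n>0$, and $Q_n(m')$ is empty for all $n$. So (2) fails at $m'$. ∎

Theorem B does not assert that (2) fails for each individual non-idempotent adjunction. It identifies the largest class of adjunctions that satisfies (2) and is closed under passing to sources of conservative morphisms.

## 6. Proof of Theorem C

Assume that $X$ and $Y$ are split, so that the configuration is idempotent. Fix $m\in B_{0,0}$. Every space and map below is the fibre at $m$ of a space or map over $B_{0,0}$. Since taking fibres commutes with colimits, the result is natural in $m$.

**Step 1: the spaces.** For $i,j\ge-1$, not both $-1$, let $E_{i,j}$ be the fibre of $B_{i+1,j+1}\to B_{0,0}$ over $m$. Write its points as
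$$a\to x_0\to\dots\to x_i\rightsquigarrow y_0\to\dots\to y_j\to b .$$
Deleting and repeating the $x$'s and $y$'s, with $a$ and $b$ fixed, makes $E$ an augmented bisimplicial space. Define two families of subspaces.

* $E^b_{i,j}$: if $j\ge0$, the edge $y_j\to b$ is nondegenerate; if $j=-1$, the edge $x_i\rightsquigarrow b$ is not in $R$.
* $E^a_{i,j}$: if $i\ge0$, the edge $a\to x_0$ is nondegenerate; if $i=-1$, the edge $a\rightsquigarrow y_0$ is not in $L$.

We check that $E^b$ is preserved by all simplicial operators. For operators between levels with $j\ge0$, this holds because $Y$ is split: if $y_j\to b$ is nondegenerate, so is every $y_l\to b$. For operators from a level with $j\ge0$ to one with $j=-1$, it then follows from Lemma 3(a). Finally, Lemma 2(a) shows that $E^b_{i,-1}$ is exactly the image of $E^b_{i,0}$, so the operators in the column $j=-1$ preserve it as well. Dually, $E^a$ is preserved.

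Let $\bar E=E/(E^a\cup E^b)$ be the levelwise cofibre. Writing $\|\cdot\|$ for geometric realisation, define pointed spaces
$$\mathbf P(m)=\|\bar E_{\bullet,-1}\|,\qquad \mathbf Q(m)=\|\bar E_{-1,\bullet}\|,\qquad \mathbf E(m)=\|(\bar E_{i,j})_{i,j\ge0}\|.$$

**Step 2: the equivalences $\mathbf P(m)\simeq\mathbf E(m)\simeq\mathbf Q(m)$.** Fix $i\ge0$. By Lemma 2(a), the map
$$d_0\colon E_{i,j+1}[R]\to E_{i,j}\tag{5}$$
is an equivalence for every $j\ge-1$. A simplex $\sigma$ lies in $E^a$ if and only if $d_0\sigma$ does, because the edge $a\to x_0$ is unchanged. The same holds for $E^b$. For $j\ge0$ the last side edge is unchanged, and for $j=-1$ this is the second assertion of Lemma 2(a).

Let $S_\bullet$ be the $i$th augmented row of any one of $E$, $E^a$, $E^b$ and $E^a\cap E^b$. The spaces $S_{j+1}[R]$, for $j\ge-1$, form an augmented simplicial space, with the operators acting on $y_1,\dots,y_{j+1}$. By (5) it is equivalent to $S_\bullet$. It has extra degeneracies, given by repeating $y_0$. An augmented simplicial space with extra degeneracies is a colimit diagram [Lu, Lemma 6.1.3.16]. Hence $\|S_\bullet\|\to S_{-1}$ is an equivalence.

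The union $E^a\cup E^b$ is the levelwise pushout of $E^a$ and $E^b$ over their intersection. Realisation preserves pushouts and cofibres, so $\|\bar E_{i,\bullet}\|\simeq\bar E_{i,-1}$. Realising in $i$ gives $\mathbf E(m)\simeq\mathbf P(m)$. Dually, $\mathbf E(m)\simeq\mathbf Q(m)$.

**Step 3: restriction to closed vertices.** Let $E^c\subseteq E$ be the part where $b$ and all the $y$'s are closed. Put
$$\bar E^c=E^c/\bigl(E^c\cap(E^a\cup E^b)\bigr),\qquad \mathbf Z(m)=\|\bar E^c_{-1,\bullet}\|.$$
By idempotence and (R), the target of every edge in $R$ is closed.

If $b$ is not closed, then $E^c$ is empty and $E^b_{\bullet,-1}=E_{\bullet,-1}$. So $\mathbf Z(m)$ and $\mathbf P(m)$ are both a point.

If $b$ is closed, then $E^c_{\bullet,-1}=E_{\bullet,-1}$. The equivalence (5) restricts to $E^c$, because the deleted vertex is the target of an edge in $R$ and so is closed. The dual equivalence also restricts, because it deletes an $X$-vertex. Step 2 therefore applies to $E^c$ and gives $\mathbf P(m)\simeq\mathbf Z(m)$.

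**Step 4: the cells.** The space $\bar E_{n,-1}$ consists of a base point together with the simplices in which $a\to x_0$ is degenerate and $x_n\rightsquigarrow b$ lies in $R$. Removing the degenerate edge gives
$$\bar E_{n,-1}\simeq B_{n,0}[R](m)_+ .$$
Each iterated degeneracy into this space is the inclusion of the base point and of the simplices in which a specified set of side edges is degenerate.

For $n\geq1$, the $n$th latching object is thus the colimit of the diagram of intersections of $n$ subspaces. This colimit is their union, and its complement is $P_n(m)$. So the $n$-skeleton of $\mathbf P(m)$ is obtained from the $(n-1)$-skeleton by attaching $P_n(m)\times\Delta^n$ along $P_n(m)\times\partial\Delta^n$. The $0$-skeleton is $P_0(m)_+$.

In the same way, the $n$-cells of $\mathbf Q(m)$ are parametrised by $Q_n(m)$, and those of $\mathbf Z(m)$ by $Z'_n(m)\simeq Z_n(m)$. ∎

Thus the two sides of Rota's formula have isomorphic homology in every degree, as representations of $\pi_1(B_{0,0},m)$. If all the $Z_n(m)$ are finite sets, the $n$th reduced Betti number is at most $|Z_n(m)|$.

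## 7. An example beyond pointings and finiteness

Let $(\mathcal T,\mathcal F)$ and $(\mathcal T',\mathcal F')$ be any two torsion pairs in an essentially small abelian category $\mathcal A$. The Waldhausen construction $S_\bullet\mathcal A$ is a decomposition space whose $n$-simplices are filtered objects with $n$ successive quotients [DK, GKT1]. Let $B_{i,j}\subseteq S_{i+1+j}\mathcal A$ be the subspace where the first $i$ quotients lie in $\mathcal T$ and the last $j$ lie in $\mathcal F'$.

The simplicial operators preserve these subspaces, since $\mathcal T$ and $\mathcal F'$ contain $0$ and are closed under extensions. Each square in (B1)–(B3) is the restriction of an active–inert square of $S_\bullet\mathcal A$. It remains a pullback because each side edge of its initial corner is a side edge of one of the two adjacent corners. So $B$ is a bicomodule configuration.

Both $X$ and $Y$ are complete and split, because the zero object has no nontrivial automorphisms, subobjects or quotients. By uniqueness of torsion sequences, $R=\mathcal T'$ and $L=\mathcal F$ are bases. In general they do not come from pointings, since $X_0$ and $Y_0$ are points.

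Let $t'$ denote the torsion functor of $\mathcal T'$. For an object $A$, the fibres are the following sets.

* $P_n(A)$ consists of the chains $0=A_0\subsetneq\dots\subsetneq A_n\subseteq A$ with all $A_k/A_{k-1}\in\mathcal T$ and $A/A_n\in\mathcal T'$.
* $Q_n(A)$ consists of the chains $A_0\subsetneq\dots\subsetneq A_n=A$ with $A_0\in\mathcal F$ and all $A_k/A_{k-1}\in\mathcal F'$.
* $Z_n(A)\subseteq P_n(A)$ consists of the chains with $t'(A/A_k)\in\mathcal F$ for all $k$.

Theorem A gives an explicit $\mathrm{Aut}(A)$-equivariant bijection
$$P_{\rm even}(A)+Q_{\rm odd}(A)\cong P_{\rm odd}(A)+Q_{\rm even}(A).$$
This is a bijective form of the familiar Hall algebra identity $1_{\mathcal T}^{-1}*1_{\mathcal T'}=1_{\mathcal F}*1_{\mathcal F'}^{-1}$. It holds even when $A$ has infinite length or infinitely many subobjects. Theorem C lifts it to an equivalence of homotopy types with $\mathrm{Aut}(A)$-action.
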